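\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,yhmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{re}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
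\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ov}{\overline}
\newcommand{\wD}{\wideparen{\mathcal{D}}}
\newcommand{\hot}{\widehat{\otimes}}

\begin{document}

\title{\textsc{Bernstein's inequality and global dimension for equivariant $\mathcal{D}$-modules on rigid analytic spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Bernstein's inequality for coadmissible equivariant $\cD$-modules on every smooth rigid analytic space $\bX$, over any complete non-archimedean field of mixed characteristic. More precisely, the Banach algebra of differential operators attached to any smooth Lie lattice is Auslander regular of global dimension exactly $\dim\bX$. We determine the global dimension for all Lie algebroids. We also show that, on a polydisc, Bernstein's inequality is the only constraint on a component of a characteristic variety.
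\end{abstract}

\textbf{Key words}: Rigid analytic varieties, equivariant $\cD$-modules, Bernstein's inequality, Auslander regularity, characteristic varieties.

\tableofcontents

\section{Introduction}

On a smooth complex variety of dimension $d$, a non-zero coherent $\cD$-module has a characteristic variety of dimension at least $d$. This is Bernstein's inequality. Homologically, it says that the ring of differential operators on a smooth affine variety has global dimension $d$, although its graded ring has dimension $2d$. The duality for holonomic modules rests on this fact.

\vskip5pt

Now let $\bX$ be a smooth rigid analytic space of dimension $d$ over a field $K$ of mixed characteristic. The sheaf $\wD_{\bX}$ of Ardakov--Wadsley \cite{AW19} is locally a projective limit of Banach algebras $\widehat{U(\cL)}_K$, where $\cL$ runs through smaller and smaller Lie lattices of vector fields. If a $p$-adic Lie group $G$ acts continuously on $\bX$, then Ardakov \cite{Ar} defines the category $\cC_{\bX/G}$ of coadmissible equivariant $\cD$-modules by means of Fr\'echet--Stein algebras $\wD(\bX,G)$. These are limits of crossed products $\widehat{U(\cL)}_K\rtimes_JG$.

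For $K$ discretely valued, Ardakov--Bode--Wadsley \cite{ABW} built a dimension theory for $G=1$. They deduced Bernstein's inequality from the case of completed Weyl algebras \cite{AW13} by embedding affinoids into polydiscs. Schmidt--Vu \cite{SV} extended the dimension theory to $\cC_{\bX/G}$. They proved the inequality when $\bX$ has good reduction, and for smooth $G$-stable closed subspaces of such spaces, and they left the general case open. The inequality is a hypothesis in their duality theorem and in \cite[Theorem B]{AS}. Our first result settles the question, with no condition on the valuation, cf.\ \ref{thm_eq} and \ref{thm_ext}.

\vskip5pt
\textbf{Theorem 1.} {\it Let $\bX$ be any smooth rigid analytic $K$-space with a continuous action of a $p$-adic Lie group $G$. Every non-zero module in $\cC_{\bX/G}$ has dimension at least $\dim\bX$. If $(\bX,G)$ is small, then $\Ext^i_{\wD(\bX,G)}(M,M')=0$ for all coadmissible $M,M'$ and all $i>\dim\bX$.}
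\vskip5pt

The duality of \cite{SV} thereby becomes unconditional, cf.\ \ref{duality}. The real content of Theorem 1 lies at the Banach level, where the following was known. For completed Weyl algebras, Auslander regularity and Bernstein's inequality hold over any $K$ \cite{AW13,Bo1}. For discretely valued $K$ and sufficiently small smooth lattices, $\widehat{U(\cL)}_K$ is Auslander--Gorenstein \cite[Theorem A]{ABW}. The authors of \cite{ABW} remark after that theorem that the injective dimension is eventually $d$; for such $K$, this remark offers another route to the first assertion of Theorem 1. For general $K$, Bode \cite[Theorem 1.1]{Bo2} showed that $\bX$ admits a covering with suitable lattices for which the Banach algebras are Auslander regular of global dimension at most $2d+3$. As reported in \cite{Bo2}, Pe\~na lowered the bound on the global dimension to $2d$ for a large class of spaces. The value $d$ is obtained in \cite{Bo2} in special cases, and in general only in the limit over the lattices, for $G=1$ \cite[Corollary 1.2]{Bo2}. For arithmetic $\cD$-modules on smooth formal schemes, see \cite{Ca}.

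We determine the global dimension exactly, for every formal model and every smooth lattice. No covering and no rescaling is needed, and the tangent sheaf may be replaced by any Lie algebroid. To a finitely generated $\widehat{U(\cL)}_K$-module $M$ we attach a characteristic variety $\Ch(M)$ over the residue field $k$, and we write $j(M)$ for its grade. The following is our main result, cf.\ \ref{CM}, \ref{bernstein} and \ref{gldim}.

\vskip5pt
\textbf{Theorem 2.} {\it Let $\bX=\Sp A$ be a smooth affinoid of dimension $d$, let $\cA\subset A$ be any affine formal model, and let $\cL$ be a smooth Lie--Rinehart algebra of rank $r$ over $\cA$. Let $s$ be the minimal rank of the anchor map at the points of $\bX$. Let $M\neq0$ be a finitely generated $\widehat{U(\cL)}_K$-module.
\begin{itemize}
\item[(i)] The algebra $\widehat{U(\cL)}_K$ is Auslander regular of global dimension exactly $d+r-s$.
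\item[(ii)] One has $j(M)+\dim\Ch(M)=d+r$.
\item[(iii)] Every irreducible component of $\Ch(M)$ has dimension at least $s$.
\end{itemize}
In particular, if $\cL$ is a smooth Lie lattice in $\cT(\bX)$, then $\widehat{U(\cL)}_K$ and all the algebras $\widehat{U(\cL)}_K\rtimes_JG$ are Auslander regular of global dimension exactly $d$.}
\vskip5pt

The proof of (iii) uses no embedding. It is a local, $p$-adic form of Joseph's counting proof of Bernstein's inequality for the Weyl algebra \cite[Ch.~9]{Co}. A component of dimension $a$ yields, for each $N$, a module of exponent $p^N$ with $O(N^a)$ generators over the valuation ring. On the other hand, the commutation relations force about $N^{2s}$ monomials to act almost independently on such a module.

In characteristic zero, Bernstein's inequality is a consequence of the involutivity of characteristic varieties \cite{Ga}. One may therefore hope to strengthen (iii) to an involutivity statement. Our last result shows that no such strengthening exists, cf.\ \ref{realise}.

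\vskip5pt
\textbf{Theorem 3.} {\it Let $\bX$ be the $d$-dimensional unit polydisc, and let $\cL$ be spanned by $h\partial_1,\dots,h\partial_d$, where $h\in K$ and $0<|h|<1$. An irreducible closed subset $Y\subset\mathbb{A}^{2d}_k$ is a component of the characteristic variety of some finitely generated $\widehat{U(\cL)}_K$-module if and only if $\dim Y\geq d$.}
\vskip5pt

This parallels an observation of Deligne on singular supports of \'etale sheaves on surfaces in characteristic $p$, reported in \cite{Be}.

After a reminder in section \ref{sec2}, we define characteristic varieties in section \ref{sec3} and compare dimension and grade in section \ref{sec4}. Theorems 1 and 2 are proved in section \ref{sec5}, and Theorem 3 in section \ref{sec6}.

\vskip7pt
\textbf{Notation}: $K$ is a complete non-archimedean field of mixed characteristic $(0,p)$, not necessarily discretely valued. It has valuation ring $R$, maximal ideal $\fm$, residue field $k$, and valuation $v$ with $v(p)=1$. For an $R$-module $E$ we put $\ov E=E/\fm E$ and $E_K=E\otimes_RK$, and $\widehat E$ denotes the $p$-adic completion. Torsion means $R$-torsion. Rigid spaces are non-empty and equidimensional. Noetherian means left and right noetherian. Modules are left modules unless stated otherwise; the general results of sections \ref{sec3}--\ref{sec5} hold for right modules with the same proofs.

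\section{Reminder on completed enveloping algebras}\label{sec2}

\subsection{Some algebraic background}

The \emph{grade} of a module $M$ over a ring $\Lambda$ is $j(M)=\inf\{i:\Ext^i_\Lambda(M,\Lambda)\neq0\}$. A noetherian ring $\Lambda$ is \emph{Auslander regular} if it has finite global dimension and if, for every finitely generated left or right module $M$, all submodules of $\Ext^i_\Lambda(M,\Lambda)$ have grade at least $i$. The global dimension of such a ring is the largest $i$ for which one of these Ext groups is non-zero.

We use two flatness results to deal with non-discrete valuations. Let $P$ be a polynomial ring in finitely many variables over $R/p^N$.
\begin{itemize}
\item[(F1)] A finitely generated $P$-module which is flat over $R/p^N$ is finitely presented \cite[I.3.4.6]{RG}.
\item[(F2)] Let $E\to E'$ be a map of finitely presented modules over a localisation of $P$ at a prime, with $E'$ flat over $R/p^N$. If $\ov E\to\ov{E'}$ is injective, then $E\to E'$ is injective and its cokernel is flat over $R/p^N$ \cite[Tag 046Y]{St}.
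\end{itemize}

\subsection{The Banach algebras}\label{setup}

Let $\bX=\Sp A$ be a smooth affinoid of dimension $d$. Let $\cA\subset A$ be an \emph{affine formal model}, i.e.\ a topologically finitely presented $R$-subalgebra with $\cA_K=A$. Such rings are coherent \cite[\S1]{BL}. Let $\cL$ be an $(R,\cA)$-Lie algebra \cite{Ri} which is \emph{smooth} of rank $r$, i.e.\ finitely generated projective of rank $r$ over $\cA$. We write $y(f)$ for the action of $y\in\cL$ on $f\in\cA$ through the anchor map, and we put
\[L=\cL_K,\qquad \cU=\widehat{U(\cL)},\qquad U=\cU_K,\qquad \nu=d+r.\]
By \cite[Theorem 3.1]{Ri}, the order filtration $F_\bullet U(\cL)$ has graded ring $\Sym_{\cA}\cL$. So $U(\cL)$ is a countably generated projective $\cA$-module on either side, $\cU$ is torsion-free, and $\ov\cU=U(\ov\cL)$ has graded ring $S:=\Sym_{\ov\cA}\ov\cL$.

At a point $x\in\bX$ with maximal ideal $\fm_x$, the anchor induces a linear map $L/\fm_xL\to T_x\bX$. We let $s$ be the minimum of the ranks of these maps. If $\cL$ is a \emph{Lie lattice} in $\cT(\bX)=\mathrm{Der}_K(A)$, so that $L=\cT(\bX)$, then $r=s=d$.

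\subsection{Coadmissible equivariant $\cD$-modules}\label{equiv}

We recall what we need from \cite{Ar}, where $K$ is arbitrary; see also \cite[\S2]{SV}. Let $G$ act continuously on $\bX$. The pair $(\bX,G)$ is \emph{small} if $\bX$ is affinoid, $G$ is compact, and $\cT(\bX)$ has a $G$-stable free Lie lattice $\cL$ over a $G$-stable affine formal model. In that case
\[D:=\wD(\bX,G)=\varprojlim_nD_n,\qquad D_n=U_n\rtimes_{J_n}G,\qquad U_n=\widehat{U(\pi^n\cL)}_K,\]
is a two-sided Fr\'echet--Stein algebra \cite[3.3.4, 3.4.8]{Ar}. Here $0\neq\pi\in\fm$, and the $J_n$ are suitable open normal subgroups of $G$. Every algebra $\widehat{U(\cL)}_K\rtimes_JG$ is a crossed product of $\widehat{U(\cL)}_K$ with the finite group $G/J$ \cite[2.2.4]{Ar}.

For a coadmissible $D$-module $M$ we write $M_n=D_n\otimes_DM$. The maps $D\to D_n$ are flat, and by \cite[Lemma 8.4]{ST} the right module $\Ext^i_D(M,D)$ is coadmissible with
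\begin{equation}\label{SText}
\Ext^i_D(M,D)\otimes_DD_n\cong\Ext^i_{D_n}(M_n,D_n).
\end{equation}
The \emph{dimension} of $M\neq0$ is $d(M)=2d-j(M)$. The module $M$ is \emph{weakly holonomic} if $j(M)\geq d$.

On a general smooth space $\bX$, the affinoids $\bV$ for which $(\bV,H)$ is small for some open subgroup $H\leq G$ form a basis of the topology. For $\cF\in\cC_{\bX/G}$, the module $\cF(\bV)$ is coadmissible over $\wD(\bV,H)$ \cite[3.6.11, 4.4.3]{Ar}. The dimension $d(\cF)$ of $\cF\neq 0$ is the supremum of the dimensions of the non-zero $\cF(\bV)$. For discretely valued $K$ this agrees with \cite[\S5.1]{SV}.

\section{Characteristic varieties}\label{sec3}

We work in the situation of \ref{setup}. Let $Z$ be the centre of $\ov\cU$, with the induced filtration, and let $Z_N$ be the centre of $\cU/p^N$.

\begin{lemma}\label{centre}
\begin{itemize}
\item[(i)] Let $w\in\cU$ have image in $Z$, and let $N\geq1$. Then $w^q$ is central modulo $p^N$ for all sufficiently large powers $q$ of $p$.
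\item[(ii)] The $k$-algebras $Z$ and $\gr Z$ are finitely generated, $\ov\cU$ is finite over $Z$, and $S$ is finite over $\gr Z$.
\item[(iii)] The ring $\cU/p^N$ is finite over a finitely generated $R$-subalgebra of $Z_N$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Since $\cU$ is topologically finitely generated, $[w,\cU]\subset b\,\cU$ for some non-zero $b\in\fm$. For $u\in\cU$ we have
\[[w^p,u]=\sum_{i=0}^{p-1}w^i[w,u]w^{p-1-i}\equiv pw^{p-1}[w,u]\pmod{b^2\cU}.\]
So $[w^p,\cU]\subset pb\,\cU+b^2\cU$, and we iterate.

For (ii) and (iii) we use Jacobson's $p$-polynomials. Let $C\subset\cA/p$ be the $R$-subalgebra generated by the $p$-th powers of finitely many algebra generators. It is central in $\cU/p$, and $F_1=\cA/p\oplus\cL/p$ is a finite $C$-module. For $x\in\cL$, the endomorphism $\ad x$ of $F_1$ is therefore killed by a monic polynomial $\chi\in C[T]$. The coefficients of $\chi$ generate a noetherian ring $C_0$, and $C_0[T]/(\chi)$ is a finite $C_0$-module. Hence $\chi$ divides a polynomial $T^{p^m}+\sum_{j<m}c_jT^{p^j}$ with $c_j\in C_0$. In characteristic $p$ we have $(\ad x)^{p^j}=\ad(x^{p^j})$, so
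\[z_x=x^{p^m}+\sum_{j<m}c_jx^{p^j}\]
commutes with $F_1$ and is central in $\cU/p$. Its symbol is $x^{p^m}$.

Let $x$ run through a finite generating set of $\cL$. Then $\Sym(\cL/p)$ is finite over the algebra generated by $C$ and these symbols, and so $\cU/p$ is finite over $C[z_x]_x$. Reducing modulo $\fm$ gives (ii). For (iii), lift the generators of $C[z_x]_x$ to $\cU$ and raise them to a large power of $p$, as in (i).
\end{proof}

The map $Z_N\to Z$ has nil kernel, and by (i) every element of $Z$ has a power in its image. We may thus identify $\Spec Z_N$ with $\Spec Z$. In particular, a $Z_N$-module $E$ has localisations $E_\fp$ for $\fp\in\Spec Z$ and a support in $\Spec Z$. If $E$ is a $\cU/p^N$-module, then so is $E_\fp$.

Call a map $P\to Z_N$ from a polynomial ring over $R/p^N$ \emph{large} if $\cU/p^N$ is finite over $P$ and every element of $Z$ has a $p$-power power in the image of $P$. By Lemma \ref{centre}, large maps exist, and their image can be made to contain any given finite subset of $Z_N$. Every element of $Z_N$ then has a power which lies in the image of $P$ up to a nilpotent. So $E_\fp$ is also the localisation of $E$ at the corresponding prime of $P$.

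A finitely generated torsion-free $\cU$-module will be called a \emph{lattice}.

\begin{lemma}\label{finite}
\begin{itemize}
\item[(i)] A submodule $\cN\subset\cU^m$ with torsion-free quotient is finitely generated. Consequently $U$ is noetherian, and every lattice is $p$-adically separated and complete and has a resolution by finite free $\cU$-modules.
\item[(ii)] Let $E'\to E\to E''$ be a complex of $Z_N$-modules whose terms are finitely generated $\cU/p^N$-modules, flat over $R/p^N$. If its reduction modulo $\fm$ is exact at $\fp\in\Spec Z$, then it is itself exact at $\fp$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Put $\cM=\cU^m/\cN$ and choose a large $P\to Z_1$. By (F1), $\cM/p$ is finitely presented over $P$. So the kernel $\cN/p$ of $(\cU/p)^m\to\cM/p$ is finitely generated. Lifts of its generators generate $\cN$, because $\cU$ is complete and $\cN$ is separated. It follows that $\cN$ is complete. Since $p^j\cN=\cN\cap p^j\cU^m$, it is closed in $\cU^m$. The remaining claims follow.

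(ii) Choose a large $P\to Z_N$. All three modules are finitely presented over $P$ by (F1). Now apply (F2) to $\operatorname{coker}(E'\to E)_\fp\to E''_\fp$.
\end{proof}

\begin{definition}
Let $M$ be a finitely generated $U$-module and choose a lattice $\cM$ with $\cM_K=M$. The \emph{characteristic variety} of $M$ is
\[\Ch(M)=\Supp_Z\ov\cM\subset\Spec Z.\]
We put $\delta(M)=\dim\Ch(M)$, with $\dim\emptyset=-\infty$.
\end{definition}

If $\cL$ is a multiple of a Lie lattice by an element of $\fm$, then $Z=\ov\cU=S$, and $\Ch(M)$ lies in the special fibre of a model of the cotangent bundle. It need not be conical. The variety of \cite[\S3]{AW13} is obtained by passing further to a graded module.

\begin{lemma}\label{ch}
The set $\Ch(M)$ does not depend on $\cM$, and it is empty only if $M=0$. For a submodule $M'\subset M$ one has $\Ch(M)=\Ch(M')\cup\Ch(M/M')$.
\end{lemma}
\begin{proof}
By Nakayama's lemma, $\ov\cM$ and all the $\cM/p^N$ have the same support. After scaling, a second lattice satisfies $p^N\cM\subset\cM'\subset\cM$ for some $N$. Then $\cM'/p$ is a subquotient of $\cM/p^{N+1}$, and independence follows by symmetry. If the support is empty, then $\cM=p\cM$, so $\cM=0$ by separatedness. Finally, $\cM\cap M'$ and the image of $\cM$ in $M/M'$ are lattices by Lemma \ref{finite}. They form a short exact sequence with $\cM$ which stays exact modulo $\fm$.
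\end{proof}

\begin{lemma}\label{growth}
Let $W\subset\cU$ be a finitely generated $R$-submodule which contains $1$ and whose image generates the $k$-algebra $\ov\cU$. If $M=Um$ and $\dim_K(KW^jm)=O(j^a)$, then $\delta(M)\leq a$.
\end{lemma}
\begin{proof}
Take $\cM=\cU m$. The $R$-module $W^jm$ is finitely generated and torsion-free, hence free of rank $O(j^a)$. So its image in $\ov\cM$ has dimension $O(j^a)$. A finite set of generators of $Z$ lies in the image of a fixed power of $W$. Therefore $Z/\mathrm{Ann}_Z(\ov m)$ has growth $O(j^a)$ and Krull dimension at most $a$. Since $Z$ is central, $\mathrm{Ann}_Z(\ov m)=\mathrm{Ann}_Z(\ov\cM)$.
\end{proof}

\section{Ext groups and dimension}\label{sec4}

The ring $\ov\cA$ may be very singular, so that $\Ext_{\ov\cU}(-,\ov\cU)$ is of little use. We replace $\cA$ by its dualizing complex, which differs from an invertible module only by bounded torsion.

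\subsection{Estimates for Ext groups}

\begin{lemma}\label{omega}
There is a bounded complex $\Omega$ of finitely generated torsion-free $\cA$-modules with the following properties.
\begin{itemize}
\item[(i)] For every finitely generated $S$-module $E$, the module $\Ext^i_S(E,S\otimes_{\ov\cA}\ov\Omega)$ vanishes for $i<\nu-\dim E$ and has dimension at most $\nu-i$.
\item[(ii)] For some $c,m\geq0$, multiplication by $p^c$ on $\cA$ factors through $\Omega^{\oplus m}$ in the derived category of $\cA$-modules.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a surjection $\cP=R\langle T_1,\dots,T_e\rangle\to\cA$ and a resolution of $\cA$ by finite free $\cP$-modules. It stays exact modulo $\fm$, so its $e$-th syzygy $\Sigma$ has projective reduction over $k[T]$. By lifting idempotents we find a finitely generated projective $\cP$-module $\Sigma'$ and a map $\Sigma'\to\Sigma$ which is bijective modulo $\fm$. By Nakayama's lemma this map is surjective. Its kernel is finitely generated and has zero reduction, since $\Sigma$ is torsion-free, so it vanishes. Thus $\cA$ is a perfect $\cP$-module.

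The complex of $\cA$-modules $\RHom_\cP(\cA,\cP)[e-d]$ therefore has bounded and finitely presented cohomology. As $\cA$ is coherent, we can represent it by a bounded above complex of finite free modules. Truncating far to the left gives a bounded complex $\Omega$ of finitely generated torsion-free modules. Since $\cA$ is perfect over $\cP$ and flat over $R$, base change gives
\[\Omega_K\simeq\RHom_{\cP_K}(A,\cP_K)[e-d],\qquad\ov\Omega\simeq\RHom_{k[T]}(\ov\cA,k[T])[e-d].\]

Assertion (i) is local on $\Spec\ov\cA$. After inverting some $f\in k[T]$ we may assume that $\ov\cL$ is free. Then $S$ is a quotient of the regular ring $B=k[T]_f[\xi_1,\dots,\xi_r]$ of dimension $e+r$, and
\[\Ext^i_S(E,S\otimes\ov\Omega)=\Ext^{i+e-d}_B(E,B).\]
The module $\Ext^l_B(E,B)$ vanishes for $l<e+r-\dim E$ and has codimension at least $l$. This gives (i).

The embedding of $\bX$ into the polydisc is regular of codimension $e-d$. Hence $\Omega_K$ is quasi-isomorphic to an invertible $A$-module in degree $0$, and $A$ is a direct summand of some $\Omega_K^{\oplus m}$. Morphisms in the derived category between bounded complexes with finitely presented cohomology commute with inverting $p$. Clearing denominators gives (ii).
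\end{proof}

\begin{pro}\label{estimate}
Let $M$ be a finitely generated $U$-module. Then $\Ext^i_U(M,U)=0$ for $i<\nu-\delta(M)$, and $\delta(\Ext^i_U(M,U))\leq\nu-i$ for all $i$.
\end{pro}
\begin{proof}
Choose a lattice $\cM$ in $M$ and consider the finitely generated $Z$-module
\[H^i=\Ext^i_{\ov\cU}(\ov\cM,\ \ov\cU\otimes_{\ov\cA}\ov\Omega).\]

\emph{Step 1: $H^i=0$ for $i<\nu-\delta(M)$, and $\dim H^i\leq\nu-i$.} Give $\ov\cM$ a good filtration. Choose a filtered resolution by finite free modules whose graded complex resolves $\gr\ov\cM$. Each $\ov\cU\otimes\ov\Omega^j$ is filtered through its first factor, with graded module $S\otimes\ov\Omega^j$. So $H^i$ has an exhaustive filtration, bounded below, such that $\gr H^i$ is a $\gr Z$-subquotient of $\Ext^i_S(\gr\ov\cM,S\otimes\ov\Omega)$. Passing to the graded module of a good filtration preserves the dimension of a $Z$-module, and $S$ is finite over $\gr Z$. In particular $\dim\gr\ov\cM=\delta(M)$, and the claim follows from Lemma \ref{omega}(i).

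It now suffices to prove that $\Ch(\Ext^i_U(M,U))\subset\Supp H^i$. Fix $\fp\notin\Supp H^i$, let $c$ be as in Lemma \ref{omega}(ii), and put $N=c+1$. Let $F\to\cM$ be a resolution by finite free $\cU$-modules.

\emph{Step 2: passage to $\cU/p^N$.} For a bounded complex $C$ of $\cA$-modules, put
\[H^i_N(C)=H^i\Hom_\cU\big(F,\ (\cU/p^N)\otimes^{\mathbb L}_\cA C\big).\]
This is a functor from the derived category to $Z_N$-modules. For $C=\Omega$ the derived tensor product is the ordinary one, because $U(\cL)$ is projective over $\cA$ and the $\Omega^j$ are torsion-free. For the same reason, the terms of the Hom complex are finitely generated $\cU/p^N$-modules which are flat over $R/p^N$. The reduction of this complex modulo $\fm$ computes $H^i$. By Lemma \ref{finite}(ii) we get $H^i_N(\Omega)_\fp=0$. By Lemma \ref{omega}(ii), $p^c$ therefore kills $H^i_N(\cA)_\fp$.

\emph{Step 3: conclusion.} The right $\cU$-module $E=H^i\Hom_\cU(F,\cU)$ is finitely generated by Lemma \ref{finite}(i). Its torsion-free quotient $\cE$ is a lattice in $\Ext^i_U(M,U)$. The long exact sequence for multiplication by $p^N$ gives a $Z_N$-linear injection $E/p^N\to H^i_N(\cA)$. So $p^c$ kills $(\cE/p^{c+1})_\fp$. Since $p^c\cE/p^{c+1}\cE\cong\cE/p$, this means that $\fp\notin\Ch(\cE_K)$.
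\end{proof}

\subsection{Auslander regularity}

We first obtain a crude bound on the global dimension from the usual resolutions of the diagonal.

\begin{pro}\label{fingl}
The global dimension of $U$ is finite.
\end{pro}
\begin{proof}
As $U$ is noetherian, it suffices to bound the flat dimension of $M=\cM_K$ for every lattice $\cM$. All Banach spaces in this proof are of countable type, hence isomorphic to some $K^m$ or to the space $c_0(K)$ of null sequences. By the open mapping theorem, $c_0(-)$ preserves exact sequences of Banach spaces. So $-\hot_KE$ is exact for every such space $E$. Applying this to finite free resolutions of finitely generated right $U$-modules, we see that $U\hot_KE$ is a flat $U$-module.

Next let $E$ be a Banach $A$-module. The ring $A^e=A\hot_KA$ is regular of dimension $2d$, so $A$ has a resolution $C$ of length at most $2d$ by finitely generated projective $A^e$-modules. As right Banach $A$-modules, $A$ and the terms of $C$ are direct summands of $c_0(A)$, hence projective with respect to surjections. So $C\to A$ is split as a complex of right Banach $A$-modules, and $C\hot_AE$ resolves $E$. The right $A$-module $U$ is also a direct summand of $c_0(A)$. Hence $U\hot_AC\hot_AE$ resolves $U\hot_AE$. Its terms are direct summands of finite powers of $U\hot_KE$. So $U\hot_AE$ has flat dimension at most $2d$.

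Finally, $U(\cL)\otimes_\cA\cM$ is a right $U(\cL)$-module via $(u\otimes m)y=uy\otimes m-u\otimes ym$. Its Rinehart complex \cite{Ri} is a complex of left $U(\cL)$-modules with terms
\[U(\cL)\otimes_\cA\Big(\bigwedge\nolimits^j\cL\otimes_\cA\cM\Big),\qquad0\leq j\leq r.\]
It resolves $\cM$, because its graded complex for the order filtration is the Koszul resolution of $\cA$ over $\Sym\cL$, tensored with $\cM$. All terms are torsion-free, so it stays exact modulo each $p^N$ and after completion. Inverting $p$, we obtain a resolution of $M$ of length $r$ by modules of the form $U\hot_AE$. So $M$ has flat dimension at most $2d+r$.
\end{proof}

\begin{theorem}\label{CM}
The algebra $U$ is Auslander regular, and $j(M)+\delta(M)=\nu$ for every non-zero finitely generated $U$-module $M$.
\end{theorem}
\begin{proof}
Proposition \ref{estimate} gives $j(M)\geq\nu-\delta(M)$. By Proposition \ref{fingl}, $M$ is a perfect module. The biduality spectral sequence then gives a finite filtration on $M$ whose factors are subquotients of the modules $\Ext^i_U(\Ext^i_U(M,U),U)$ with $i\geq j(M)$. These have dimension at most $\nu-j(M)$ by Proposition \ref{estimate} for right modules. So $\delta(M)\leq\nu-j(M)$ by Lemma \ref{ch}, which proves the formula. A submodule of $\Ext^i_U(M,U)$ has dimension at most $\nu-i$, and hence grade at least $i$.
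\end{proof}

\section{Bernstein's inequality and duality}\label{sec5}

\subsection{The inequality for Banach algebras}

We keep the situation of \ref{setup}. We first extract small torsion modules from a component of a characteristic variety.

\begin{lemma}\label{test}
Let $M$ be a finitely generated $U$-module, and suppose that $\Ch(M)$ has an irreducible component of dimension $a$. Then there is a constant $\mu$ with the following property. For every $N\geq1$ there is a $\cU$-module $V_N$ which, as an $R$-module, is a direct sum of at most $\mu N^a$ modules $R/p^b$ with $1\leq b\leq N$, at least one of them with $b=N$.
\end{lemma}
\begin{proof}
Let $\cM$ be a lattice in $M$. The Cohen--Macaulay locus of the $Z$-module $\ov\cM$ is open and contains the generic points of its support. So there is a closed point $\fn$ of the given component such that $\ov\cM_\fn$ is Cohen--Macaulay of dimension $a$. Choose $w_1,\dots,w_a\in\cU$ whose images lie in $\fn$ and form a system of parameters for $\ov\cM_\fn$. By Lemma \ref{centre}(i) we may replace them by powers and assume that
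\begin{equation}\label{p3}
[w_i,\cU]\subset p^3\cU.
\end{equation}
Choose $m_1,\dots,m_\mu\in\cM$ giving a $k$-basis of $\ov\cM_\fn/(w_1,\dots,w_a)\ov\cM_\fn$. Note that $\mu\geq1$.

Given $N$, take a power $q\geq N$ of $p$ such that all $w_i^q$ are central modulo $p^N$, and form the $\cU$-module
\[Q=(\cM/p^N)_\fn\big/(w_1^q,\dots,w_a^q)(\cM/p^N)_\fn.\]
Choose a large $P\to Z_N$ whose image contains the $w_i^q$, and write $P_\fn$ for its localisation at the prime corresponding to $\fn$. The $w_i^q$ form a regular sequence on $\ov\cM_\fn$. By (F1) and $a$ applications of (F2), $Q$ is flat over $R/p^N$.

The module $Q$ is finitely generated over $P_\fn$, and $\ov Q$ has finite length. So every element of the maximal ideal of $P_\fn$ acts nilpotently on $Q$. The residue field of $P_\fn$ is finite over $k$, so $P_\fn$ acts through a finite $R$-algebra. Thus $Q$ is finite and flat, hence free, over the local ring $R/p^N$. Since $w_1,\dots,w_a$ is a regular sequence on $\ov\cM_\fn$, the elements
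\begin{equation}\label{basis}
w^\alpha m_l=w_1^{\alpha_1}\cdots w_a^{\alpha_a}m_l\qquad(0\leq\alpha_i<q,\ 1\leq l\leq\mu)
\end{equation}
give a basis of $\ov Q$. So they form a basis of $Q$. Moreover, $w^\alpha m_l=0$ in $Q$ as soon as some $\alpha_i\geq q$.

Let $I$ be the two-sided ideal of $\cU$ generated by $p,w_1,\dots,w_a$. By \eqref{p3}, the classes of these generators in $I/I^2$ are central in $\bigoplus_jI^j/I^{j+1}$. By Nakayama's lemma, the $m_l$ span $Q/IQ$ over $R$. Hence $I^jQ/I^{j+1}Q$ is spanned over $R$ by the $p^bw^\alpha m_l$ with $b+|\alpha|=j$. The ideal $I$ acts nilpotently on $Q$, since modulo $p$ it is generated by central elements which do so. Therefore $I^NQ$ is the $R$-span of the $p^bw^\alpha m_l$ with $b+|\alpha|\geq N$. Comparing with the basis \eqref{basis} and using $q\geq N$, we find
\[V_N:=Q/I^NQ=\bigoplus_{l=1}^{\mu}\ \bigoplus_{|\alpha|<N}\big(R/p^{N-|\alpha|}\big)\,w^\alpha m_l.\qedhere\]
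\end{proof}

The next lemma is a quantitative substitute for the simplicity of the Weyl algebra. Order the pairs $(\alpha,\beta)\in\mathbb N^s\times\mathbb N^s$ first by $|\beta|$ and then by $|\alpha|$, breaking ties arbitrarily.

\begin{lemma}\label{comm}
Let $g,t_1,\dots,t_s\in\cA$ and $y_1,\dots,y_s\in\cL$ satisfy $y_i(t_j)=\delta_{ij}g$. Suppose that a two-sided ideal $J$ of $\cU$ contains an element
\[u=c\,t^\alpha y^\beta+\sum_{(\alpha',\beta')<(\alpha,\beta)}c_{\alpha'\beta'}\,t^{\alpha'}y^{\beta'}\]
with coefficients in $R$, where $y^\beta=y_1^{\beta_1}\cdots y_s^{\beta_s}$. Then $c\,\alpha!\,\beta!\,g^{|\beta|+2|\alpha|}\in J$.
\end{lemma}
\begin{proof}
The operator $[-,t_j]$ lowers the order by one. On $\Sym\cL$ it induces the $\cA$-linear derivation sending $y\in\cL$ to $y(t_j)$. Apply it $\beta_j$ times to $u$, for each $j$. The result has order $0$ and depends only on the symbol of $u$ in degree $|\beta|$. It equals $\beta!\,g^{|\beta|}f(t)$, where
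\[f=cT^\alpha+\sum_{|\alpha'|\leq|\alpha|,\ \alpha'\neq\alpha}c'_{\alpha'}T^{\alpha'}\in R[T_1,\dots,T_s].\]
The ideal $J\cap\cA$ is stable under $\cL$, since $y(b)=[y,b]$ for $y\in\cL$ and $b\in\cA$. For any $\phi\in R[T]$ and $m\geq0$ we have
\[g\,y_j\big(g^m\phi(t)\big)-m\,y_j(g)\,g^m\phi(t)=g^{m+2}\frac{\partial\phi}{\partial T_j}(t).\]
So $g^m\phi(t)\in J$ implies $g^{m+2}(\partial\phi/\partial T_j)(t)\in J$. Apply this $|\alpha|$ times, starting from $\phi=\beta!f$, and note that $\partial^\alpha f=c\,\alpha!$.
\end{proof}

\begin{theorem}\label{bernstein}
For every finitely generated $U$-module $M$, each irreducible component of $\Ch(M)$ has dimension at least $s$.
\end{theorem}
\begin{proof}
Suppose that some component has dimension $a<s$. Let $\mu$ and $V_N$ be as in Lemma \ref{test}. The annihilator $J$ of $V_N$ is a two-sided ideal of $\cU$, and $J\cap R=p^NR$. We show that $J$ contains a smaller power of $p$ when $N$ is large.

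By the definition of $s$, the determinants $\det(x_i(t_j))_{1\leq i,j\leq s}$ with $x_i\in\cL$ and $t_j\in\cA$ generate the unit ideal of $A$. Choose finitely many of them, $g_1,\dots,g_m$, and $\kappa\geq0$ with $p^\kappa\in\sum_i g_i\cA$. Put
\[C=2s+3sm\kappa,\qquad\ell=\lfloor N/2C\rfloor.\]
Since $2a+1<2s$, we can fix $N>2$ so large that
\begin{equation}\label{count}
\ell^{2s}>\mu^2N^{2a+1}.
\end{equation}

Let $g=\det(x_i(t_j))$ be one of $g_1,\dots,g_m$. Multiplying $(x_i)$ by the adjugate matrix gives $y_1,\dots,y_s\in\cL$ with $y_i(t_j)=\delta_{ij}g$. List the $\ell^{2s}$ monomials $t^\alpha y^\beta$ with $0\leq\alpha_j,\beta_j<\ell$ in increasing order. Let $E_n\subset\End_R(V_N)$ be the $R$-submodule spanned by the first $n$ of them.

Finitely presented torsion $R$-modules form an abelian category. It carries an additive length $\lambda\geq 0$ with $\lambda(R/c)=v(c)$. The module $\End_R(V_N)$ is a direct sum of at most $\mu^2N^{2a}$ modules $R/p^b$ with $b\leq N$, so its length is at most $\mu^2N^{2a+1}$. Each $E_n/E_{n-1}$ is cyclic and finitely presented, say isomorphic to $R/c_n$. Hence
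\[\sum_{n=1}^{\ell^{2s}}v(c_n)\leq\mu^2N^{2a+1}.\]
By \eqref{count}, some $c_n$ has $v(c_n)<1$. So $J$ contains $c_n$ times the $n$-th monomial $t^\alpha y^\beta$, plus an $R$-linear combination of earlier ones. We have $v(\alpha!\beta!)\leq|\alpha|+|\beta|\leq2s\ell$ and $|\beta|+2|\alpha|\leq3s\ell$. Lemma \ref{comm} therefore gives
\[p^{1+2s\ell}g^{3s\ell}\in J.\]

This holds for each of $g_1,\dots,g_m$. Since $p^{3s\ell m\kappa}\in\sum_ig_i^{3s\ell}\cA$, we obtain $p^{1+C\ell}\in J$. Thus $N\leq1+C\ell\leq1+N/2$, which contradicts $N>2$.
\end{proof}

\begin{coro}\label{gldim}
The global dimension of $U$ equals $d+r-s$. Any crossed product $U*\Gamma$ with a finite group $\Gamma$ is Auslander regular of the same global dimension. A finitely generated $U*\Gamma$-module has the same grade over $U*\Gamma$ as over $U$.
\end{coro}
\begin{proof}
For $i>\nu-s$ and $M$ finitely generated, $\Ext^i_U(M,U)$ has dimension less than $s$ by Proposition \ref{estimate}. So it vanishes by Theorem \ref{bernstein}, and the global dimension is at most $\nu-s$.

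For the converse, let $x\in\bX$ be a point where the anchor has rank $s$. Put $\mathfrak h=\{y\in L:y(A)\subset\fm_x\}$, so that $L/\mathfrak h$ has dimension $s$ over $K(x)=A/\fm_x$. Consider the right module
\begin{equation}\label{point}
M=U/(\fm_xU+\mathfrak hU),
\end{equation}
with generator $m$. The algebra $U$ acts on $A$, and the map $u\mapsto(u\cdot1)(x)$ kills $\fm_xU+\mathfrak hU$ but not $1$. So $M\neq0$. The graded module of $m\,U(L)$ for the order filtration is a quotient of $\Sym_{K(x)}(L/\mathfrak h)$. Hence $\dim_K\big(m\,F_jU(L)\big)=O(j^s)$. Lemma \ref{growth}, applied with $W\subset F_1U(\cL)$, gives $\delta(M)\leq s$. So $j(M)=\nu-s$ by Theorems \ref{bernstein} and \ref{CM}.

The ring $U*\Gamma$ is noetherian. It has the same global dimension as $U$, because $|\Gamma|$ is invertible in $K$ \cite[7.5.6]{MR}. For a finitely generated $U*\Gamma$-module $M$ there are $U$-linear isomorphisms
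\[\Ext^i_{U*\Gamma}(M,U*\Gamma)\cong\Ext^i_U(M,U)\]
by \cite[Lemma 8.8]{ST}, see also \cite[Proposition 3.2]{SV}. They give the equality of grades, and with it the Auslander condition.
\end{proof}

This completes the proof of Theorem 2.

\subsection{The inequality for equivariant modules}

We return to the notation of \ref{equiv}.

\begin{theorem}\label{thm_eq}
Let $G$ be a $p$-adic Lie group acting continuously on a smooth rigid analytic space $\bX$ of dimension $d$.
\begin{itemize}
\item[(i)] If $(\bX,G)$ is small and $M\neq0$ is a coadmissible $D$-module, then
\[d(M)=\max_n\dim\Ch(M_n)\geq d,\]
where $M_n$ is regarded as a $U_n$-module.
\item[(ii)] Every non-zero $\cF\in\cC_{\bX/G}$ satisfies $d(\cF)\geq d$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) The lattices $\pi^n\cL$ have $r=s=d$. By \eqref{SText} we have $j(M)=\min_nj(M_n)$, and some $M_n$ is non-zero. By Corollary \ref{gldim}, the grade of $M_n$ may be computed over $U_n$. The claim now follows from Theorems \ref{CM} and \ref{bernstein}.

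(ii) There is a small pair $(\bV,H)$ with $\cF(\bV)\neq0$. Apply (i) to this module.
\end{proof}

\begin{theorem}\label{thm_ext}
If $(\bX,G)$ is small, then $\Ext^i_D(M,M')=0$ for all coadmissible $M,M'$ and all $i>d$.
\end{theorem}
\begin{proof}
By flatness, $\Ext^i_D(M,M'_n)=\Ext^i_{D_n}(M_n,M'_n)$. This vanishes for $i>d$ by Corollary \ref{gldim}. The exact sequence $0\to M'\to\prod M'_n\to\prod M'_n\to0$ of \cite[\S3]{ST} gives the claim for $i>d+1$. It also gives
\[\Ext^{d+1}_D(M,M')=\varprojlim\nolimits^1_n\Ext^d_D(M,M'_n).\]
Put $E=\Ext^d_D(M,D)$. The natural map $E\otimes_DM'_n\to\Ext^d_D(M,M'_n)$ is bijective. Indeed, both sides are right exact functors of the finitely generated $D_n$-module $M'_n$, and they agree on $D_n$ by \eqref{SText}.

Choose $e_1,e_2,\ldots\in E$ and integers $b_0\leq b_1\leq\cdots$ such that $e_1,\dots,e_{b_n}$ generate $E\otimes_DD_n$. They define surjections $(M'_n)^{b_n}\to E\otimes_DM'_n$. Expressing the $e_j$ with $b_n<j\leq b_{n+1}$ through $e_1,\dots,e_{b_n}$ in $E\otimes_DD_n$, we lift the transition maps to continuous maps $(M'_{n+1})^{b_{n+1}}\to(M'_n)^{b_n}$. On the first $b_n$ summands these are induced by $M'_{n+1}\to M'_n$, so they have dense image. By the Mittag-Leffler theorem, this system of Banach spaces has vanishing $\varprojlim^1$. The same then holds for its quotient.
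\end{proof}

\subsection{Duality}

\begin{coro}\label{duality}
\begin{itemize}
\item[(i)] Let $(\bX,G)$ be small. The functors $\Ext^d_D(-,D)$ are mutually quasi-inverse anti-equivalences between weakly holonomic left and right $D$-modules.
\item[(ii)] Let $K$ be discretely valued. For every smooth $\bX$ with a continuous $G$-action, the functor $\mathbb D$ of \cite{SV} is an auto-duality of the category $\cC^{wh}_{\bX/G}$ of weakly holonomic equivariant modules.
\end{itemize}
\end{coro}
\begin{proof}
(i) Let $M$ be weakly holonomic. By Corollary \ref{gldim}, $M_n$ has a resolution of length $d$ by finitely generated projective $D_n$-modules. By \eqref{SText}, $\Ext^i_{D_n}(M_n,D_n)=0$ for $i<d$. So the dual complex is a projective resolution of $M_n^*=\Ext^d_{D_n}(M_n,D_n)$. Dualizing again shows that $j(M_n^*)\geq d$ and that the natural map $M_n\to M_n^{**}$ is bijective. These maps are compatible with the flat base changes $D_{n+1}\to D_n$, and we pass to the limit using \eqref{SText}.

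(ii) This is \cite[Theorem 2]{SV}, whose only hypothesis is Theorem \ref{thm_eq}(ii).
\end{proof}

\begin{re}
Discreteness appears in (ii) because the global Ext functors are constructed in \cite{SV} under that assumption; we have not redone the gluing here. Theorem \ref{thm_eq} also shows that the hypothesis on Bernstein's inequality in \cite[Theorem B]{AS} always holds.
\end{re}

\begin{re}
Theorems \ref{thm_eq} and \ref{thm_ext} are sharp for every small pair. For $x\in\bX$, the right module $D/\fm_xD$ is finitely presented, hence coadmissible. At level $n$ it is induced from the $U_n$-module \eqref{point}. So it has grade exactly $d$, and so does its dual.
\end{re}

\section{Examples: the failure of involutivity}\label{sec6}

Let $\cA=R\langle t_1,\dots,t_d\rangle$ and $0\neq h\in\fm$. Let $\cL$ be the Lie lattice with basis $y_i=h\,\partial/\partial t_i$. Then $\cU$ is the completion of the $R$-algebra $\cW$ with generators $t_i,y_i$ and relations
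\[[t_i,t_j]=[y_i,y_j]=0,\qquad[y_i,t_j]=h\delta_{ij}.\]
Hence $Z=\ov\cU=k[t,y]$. The bracket $h^{-1}[\,,]$ induces the standard Poisson structure on $\Spec Z=\mathbb A^{2d}_k$. Our construction uses perturbations $f^q+hu$ of $q$-th powers, a device familiar from the construction of finite \'etale maps to affine spaces and polydiscs \cite{Ac}.

\begin{theorem}\label{realise}
An irreducible closed subset $Y\subset\mathbb A^{2d}_k$ is an irreducible component of $\Ch(M)$ for some finitely generated $U$-module $M$ if and only if $\dim Y\geq d$. In that case one can arrange that $\delta(M)=\dim Y$ and that $M$ is the base change of a coadmissible $\wD(\bX)$-module.
\end{theorem}
\begin{proof}
Necessity is Theorem \ref{bernstein}. Let $a=\dim Y\geq d$, and fix a power $q$ of $p$ with $q\in h\fm$.

\emph{Step 1: a smooth parametrisation.} Adjoin to the function field $k(Y)$ $q$-th roots $f_i$ of $t_i|_Y$ and $g_i$ of $y_i|_Y$. After a further finite purely inseparable extension, the resulting field is separably generated over a finite extension $k'$ of $k$. So it is the fraction field of a domain $\ov B$ which contains all $f_i,g_i$ and is \'etale over $k'[u_1,\dots,u_a]$. Choose a finite free $R$-algebra $R'$ with $\ov{R'}=k'$. Lift $\ov B$ to an \'etale $R'[u_1,\dots,u_a]$-algebra $B$, and lift the $f_i,g_i$ to $B$. Then $B$ is torsion-free, and $B_K$ is a finitely generated $K$-algebra of dimension at most $a$. For $1\leq i\leq d$, let $\theta_i$ be the derivation $\partial/\partial u_i$ of $B$.

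\emph{Step 2: an action of $\cW$ on $B$.} Put
\[\tau_i=f_i^q+hu_i\quad(1\leq i\leq d),\qquad\varphi=\sum_{i=1}^d\tau_ig_i^q.\]
The matrix $(h^{-1}\theta_i(\tau_j))_{i,j\leq d}$ has entries in $B$ and is congruent to the identity modulo $\fm$. Invert its determinant in $B$; this does not change $\ov B$. There are then unique $\eta_1,\dots,\eta_d\in\sum_{j\leq d}B\theta_j$ with $\eta_i(\tau_j)=h\delta_{ij}$, and $\eta_i\equiv\theta_i$ modulo $\fm$. They commute, because $[\eta_i,\eta_j]$ lies in $\sum_{l\leq d}B\theta_l$ and kills all $\tau_l$. The elements
\[\psi_i=h^{-1}\eta_i(\varphi)=g_i^q+\frac qh\sum_j\tau_jg_j^{q-1}\eta_i(g_j)\]
lie in $B$, are congruent to $g_i^q$ modulo $\fm$, and satisfy $\eta_i(\psi_j)=\eta_j(\psi_i)$. Therefore
\[t_i\longmapsto\tau_i,\qquad y_i\longmapsto\eta_i+\psi_i\]
defines an action of $\cW$ on $B$, and hence of $\cU$ on $\widehat B$.

\emph{Step 3: the module.} Let $\mathfrak a\subset\cW_K$ be the annihilator of $1\in B_K$. Put $M=U/U\mathfrak a$, with generator $m$. The Weyl algebra $\cW_K$ is noetherian, so $\mathfrak a$ is finitely generated. Thus $M$ is the base change of the finitely presented, hence coadmissible, module $\wD(\bX)/\wD(\bX)\mathfrak a$.

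Filter $B_K$ by the degree in a finite set of algebra generators. The operators $t_i,y_i$ raise this degree by a bounded amount. So the words of length at most $j$ in the $t_i,y_i$, applied to $1$, span a space of dimension $O(j^a)$. The same holds with $m$ in place of $1$. Lemma \ref{growth} gives $\delta(M)\leq a$.

It remains to show that $Y\subset\Ch(M)$. Sending $m$ to $1$ defines a $\cU$-linear map $\cU m\to\widehat B$. So any $z\in k[t,y]$ which kills $\ov{\cU m}$ also kills $1\in\ov B$. On $\ov B$, the element $t_i$ acts as $f_i^q$, and $y_i$ acts as $\theta_i+g_i^q$. Here $\theta_i$ commutes with $q$-th powers and $\theta_i^p=0$. So $z^p$ acts as multiplication by $z(f^q,g^q)^p=(z|_Y)^p$. As $\ov B$ is a domain, $z$ vanishes on $Y$. Hence $Y\subset\Ch(M)$, and $Y$ is a component because $\delta(M)\leq\dim Y$.
\end{proof}

\begin{ex}
Let $d=2$ and $Y=\{t_2=y_2=0\}$. This plane is symplectic: its two equations have Poisson bracket $1$. Theorem \ref{realise} nevertheless exhibits it as a component of the characteristic variety of a module of minimal dimension.
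\end{ex}

\end{document}
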